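\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Cov}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{Error bounds and fast algorithms for lattice calculations of
Casimir interactions between dielectrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the error made when the Casimir free energy of two dielectrics is
computed on a lattice. For bodies of any shape, arithmetic and harmonic
averages of the susceptibility give two lattice energies that bracket the
continuum one, up to a term of second order in the spacing $s$. For
homogeneous bodies with Lipschitz surfaces the staircase discretization has
relative error at most $Cs/R$, where $R$ is set by the gap and the smallest
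feature. The order is sharp, and $C$ is independent of the materials, the
temperature and the system size. These bounds hold both for the thermal
interaction and for Maxwell's equations on the Yee lattice. We also show how to
evaluate the thermal interaction, at any contrast, with a cost nearly linear in
the number of sites.
\end{abstract}
\maketitle

\section{Introduction}

Two neutral bodies interact because each changes the electromagnetic
fluctuations felt by the other. Lifshitz theory \cite{Lifshitz} gives the
resulting free energy as a sum over Matsubara frequencies. The term at zero
frequency is classical, and is particularly important for lipids in water
\cite{Parsegian}. Outside a few symmetric geometries every term must be found
numerically.

Pasquali, Nitti and Maggs \cite{PNM} wrote the classical term as a determinant
on a cubic lattice. They separated a surface free energy from the divergent
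contributions, calibrated it on a flat slab and applied it to grooves. On $N$
sites their general methods need at least of order $N^3$ operations. Nested
dissection reduced this to $N^2$ \cite{PM1}, and lattice methods were extended
to Maxwell's equations \cite{Rodriguez,PM2}. Other approaches use scattering
matrices \cite{Emig,Kenneth}, boundary elements \cite{Reid,Sun} or discontinuous
Galerkin methods \cite{DG}; see \cite{Johnson} for a review. The best published
bound known to us for approximating the determinant of a general sparse weighted
Laplacian scales as $N^{3/2}$ \cite{LiYang}. Stochastic traces give linear
scaling in practice for the total dispersion energy of molecular systems
\cite{Poier}.

The accuracy of lattice Casimir calculations has been judged from mesh
refinement and from solvable examples. Error estimates for a single scattered
field \cite{Yurkin} do not directly control a determinant, which involves every
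mode. Limit theorems for lattice determinants, such as \cite{Dubedat,Izyurov},
concern two dimensions without dielectric interfaces. We know of no earlier
proof that the lattice interaction of general dielectric bodies converges to the
Lifshitz value.

In this paper we give such a proof, together with error bounds. We consider two
bodies whose permittivities lie on the same side of that of the background, as
in any system of two materials. Let $\F$ be their continuum interaction and
$\F_s$ its value on a lattice of spacing $s$. For arbitrary bodies we bracket
$\F$ between two lattice energies, up to $O(s^2)$, eq.~(\ref{bracket}). For
homogeneous bodies with Lipschitz surfaces we find
\begin{equation}\label{main}
|\F_s-\F|\le C\,\frac{s}{R}\,|\F| ,
\end{equation}
where $R$ is a length below the gap and the size of the surface features. The
constant depends only on the Lipschitz constant of the surfaces. It is the same
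for a dilute medium and for a nearly perfect conductor, and it does not grow
with the size of the bodies. For dielectrics in vacuum eq.~(\ref{main}) holds
for the complete Matsubara sum at every temperature. Finally, we evaluate the
classical lattice interaction in a number of operations nearly linear in $N$.

We borrow several ideas. The energy functional for the polarization is that of
Hashin and Shtrikman \cite{HS}, and the determinant is that of the scattering
approach \cite{Kenneth}. Monotonicity in the bodies has been used to bound
Casimir--Polder forces \cite{Venkataram}, and a link between thermal Casimir
energies and mutual information appears in \cite{Maghrebi}. Commuting spline
interpolation is standard in numerical electromagnetism \cite{Buffa}, as is the
low rank of separated blocks of a Green function \cite{BH}. The new step is a
comparison of lattice and continuum in which the divergent self-energies enter
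only through an exact inequality, and never have to be estimated.

Section~\ref{lattice} defines the interaction and section~\ref{numerics} gives
the algorithms. Section~\ref{analytics} derives the bracket, and
section~\ref{sharp} derives eq.~(\ref{main}). Section~\ref{quantum} extends both
to nonzero frequencies. The estimates of Green functions are in the Appendix.

\section{Lattice formulation}\label{lattice}

We work in a periodic cube of side $L$ and write $r$ for the periodic distance
between two points. The bodies $A$ and $B$ are measurable sets separated by a
gap $G$. The set of points within $h$ of $A$ is $A_h$, and the set of points of
$A$ at depth at least $h$ is $A_{-h}$. The background permittivity is unity.
There are two cases,
\begin{equation}
(+)\quad \e=1+\chi, \qquad\qquad (-)\quad 1/\e=1+\chi ,
\end{equation}
the second describing lipids in water. The function $\chi=\chi_A+\chi_B\ge0$ is
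measurable, vanishes outside the bodies, and has a finite supremum $\bar\chi$.
We put $\tau_A=\min(1,\sup\chi_A)$, and similarly for $B$. The positive
constants $C$ and $c$ are absolute unless stated otherwise. Until
section~\ref{quantum} we set $k_BT=1$.

On the lattice, $\e$ and vector fields are attached to links, and integrals mean
$s^3$ times sums. With $M[\e]=\nabla_s^*\e\nabla_s$, the free energy of
\cite{PNM} is $\frac12\ln\det^*M[\e]$ plus single-link terms, where $\det^*$
omits the zero mode. Removing the self-energies leaves
\begin{equation}\label{four}
\F_s=\frac12\ln\frac{\det^*M[\e_{AB}]\,\det^*M[1]}
{\det^*M[\e_A]\,\det^*M[\e_B]} ,
\end{equation}
where the subscript lists the bodies present.

Let $\Gamma$ be the orthogonal projector on gradients. Set $\Pi=\Gamma$ in case
$(+)$ and $\Pi=1-\Gamma$ in case $(-)$. With $g$ the inverse of $-\nabla^2$ on
nonconstant modes,
\begin{equation}\label{Pi}
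\Pi=d\,g\,d^*+\Pi_0 .
\end{equation}
In case $(+)$, $d=\nabla$ and $\Pi_0=0$. In case $(-)$, $d=\curl$ and $\Pi_0$
projects on constant fields. The same formula holds on the lattice, where in
case $(-)$ the operator $d_s=\curl_s^*$ maps plaquettes to links.

The ratio $\det^*M[\e]/\det^*M[1]$ is the determinant of $\e$ restricted to
gradients. In case $(+)$ this is $\det(1+\Pi\chi\Pi)$. In case $(-)$ Jacobi's
identity for complementary minors gives the same expression times
$\prod_l\e_l$, a factor which cancels in eq.~(\ref{four}). Since
$\det(1+\Pi\chi\Pi)=\det(1+\chi^{1/2}\Pi\chi^{1/2})$, we are led to the form
\begin{equation}\label{q}
q(P)=\int\frac{|P|^2}{\chi}+\|\Pi P\|^2 .
\end{equation}
Let $\Pol_A$ and $\Pol_B$ be the spaces of polarizations $P$ supported in each
body, normed by $q$. In orthonormal bases of these two spaces the matrix of $q$
is
\begin{equation}
Q=1+\hat X,\qquad \hat X=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},
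\end{equation}
where $X$ represents the coupling $\langle P_A,\Pi P_B\rangle$. The
interaction~(\ref{four}) is then $-I$, with
\begin{equation}\label{I}
I=-\tfrac12\ln\det(1-X^*X)\ \ge\ \tfrac12\|X\|_2^2 .
\end{equation}
Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

Eqs.~(\ref{q})--(\ref{I}) also make sense in the continuum, where they are the
scattering formula for $\F=-I$ \cite{Kenneth}. Indeed $\|X\|_2<\infty$ because
the kernel of $\Pi$ is smooth for $r>0$. Moreover
$\|\Pi P\|^2\le\bar\chi\,q(P)/(1+\bar\chi)$, so that
\begin{equation}\label{normX}
\|X\|\le\bar\chi/(1+\bar\chi).
\end{equation}
We write $I_s$ for the lattice value when a distinction is needed.

Three properties will be used repeatedly. First, $I$ increases with the singular
values of $X$, so multiplying $X$ by contractions lowers it. In particular $I$
is increasing in $\chi$. Second, $I$ is the increasing limit of its values on
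finite dimensional subspaces of $\Pol_A$ and $\Pol_B$. It is therefore enough to
prove determinant inequalities for matrices. Third, $q(P)\le\int|P|^2/t$ with
$t=\chi/(1+\chi)$, which gives
\begin{equation}\label{lower}
I\ge\frac12\int_A\!\int_B t(x)\,t(y)\,|\Pi(x-y)|^2 .
\end{equation}

\section{Numerical evaluation of free energies}\label{numerics}

In this section $s=1$, the bodies are any two disjoint sets of links, and the
$\chi_l\ge0$ are arbitrary. We count arithmetic operations. The symbol
$\tilde O$ hides powers of the logarithms of $N$, $2+\bar\chi$ and the inverse
accuracy.

The basic operator is $\Cov(\psi)=\Pi(1+\Pi\psi\Pi)^{-1}\Pi$, for a link
function $\psi\ge0$. It equals $\nabla M[\e]^{-1}\nabla^*$ with $\e=1+\psi$ in
case $(+)$. It equals $\e-\e\nabla M[\e]^{-1}\nabla^*\e$ with $\e=1/(1+\psi)$ in
case $(-)$. We apply it using a theorem of Kyng and Sachdeva \cite{KS}. For the
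Laplacian $M$ of a connected graph with $m$ edges and arbitrary positive
weights, their algorithm finds, with high probability and in $O(m\log^3m)$
operations, a sparse triangular factorization of a matrix between $M/2$ and
$3M/2$. With this preconditioner, $j$ Richardson iterations of step $3/4$ apply
$M^{-1}$ with relative error $2^{-j}$. They thus apply $\Cov$ with error at most
$2^{-j}$ in operator norm, in $\tilde O(jN)$ operations.

Our first method is a Monte Carlo estimate. The simulation of \cite{PNM} suffers
from the noise of the extensive self-energy. We remove this noise by subtracting
operators before sampling. Switching on body $A$ gives
\begin{equation}\label{TI}
I_s=\frac12\int_0^1\tr Z(u)\,du,\qquad
Z(u)=\chi_A^{1/2}\left[\Cov(u\chi_A)-\Cov(u\chi_A+\chi_B)\right]\chi_A^{1/2}.
\end{equation}
Since $\Cov$ decreases with its argument, $Z(u)$ is positive semidefinite.

Let $a_i\ge b_i$ be the ordered eigenvalues of
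$\chi_A^{1/2}\Cov(\psi)\chi_A^{1/2}$ for $\psi=0$ and $\psi=\chi_B$
respectively. They lie in $[0,\bar\chi]$, and
\begin{equation}
\tr Z(u)=\sum_i\left[\frac{a_i}{1+ua_i}-\frac{b_i}{1+ub_i}\right]
=\sum_i\int_{b_i}^{a_i}\frac{dz}{(1+uz)^2}.
\end{equation}
Divide $[0,1]$ into panels $[0,u_0],[u_0,2u_0],[2u_0,4u_0],\dots$, with $u_0$
the largest power of $1/2$ not exceeding $1/(1+\bar\chi)$. The pole $u=-1/z$ is
at least one panel length from every panel. The Taylor series of $(1+uz)^{-2}$
about the center of a panel therefore has relative remainder $O(2^{-j})$ at
order $j$. An $m$-point Gauss rule on each panel then integrates $\tr Z$ with
\emph{relative} error $O(4^{-m})$.

The Gauss weights are positive, so this quadrature of eq.~(\ref{TI}) is the
trace of a single positive semidefinite matrix $\bar Z$. For a vector $\xi$ of
independent random signs, $\xi^T\bar Z\xi$ has mean $\tr\bar Z$
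\cite{Hutchinson} and variance at most $2\|\bar Z\|_2^2\le2(\tr\bar Z)^2$. The
inexact solves change each sample by at most $3N\bar\chi\,2^{-j}$. By
Chebyshev's inequality we obtain $I_s$ with error at most $\delta I_s+\nu$, with
probability at least $0.9$, in
\begin{equation}\label{costMC}
\tilde O(N\delta^{-2})
\end{equation}
operations. This holds for all shapes, even when the bodies touch.

The tolerance $\nu$ enters only through its logarithm, and can be absorbed in
the relative error. Suppose that each body contains the three links leaving some
node, with $t\ge t_0$. The $3\times3$ block of $\Gamma$ between these nodes has
trace $-1/N$, so eq.~(\ref{lower}) gives $I_s\ge t_0^2/6N^2$.

Our second method reaches high accuracy when there is a gap, $G\ge6$. Put
$j=\lfloor G/2\rfloor$ and $M_0=M[1]$, whose spectrum lies in $[0,12]$. For
$0<\lambda_0<12$ let $\wp$ be the Chebyshev polynomial of degree $j$ for the
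interval $[\lambda_0,12]$, normalized by $\wp(0)=1$. Then $|\wp|\le1$ on
$[0,12]$, and $|\wp|\le\gamma\equiv2e^{-j\sqrt{\lambda_0/3}}$ on
$[\lambda_0,12]$. The operator $\nabla M_0^{-1}[1-\wp(M_0)]\nabla^*$ contains
only a polynomial of degree $j-1$ in $M_0$, and cannot connect $A$ to $B$. Thus,
exactly,
\begin{equation}
\Gamma_{AB}=\Big[\sum_{p\ne0}\wp(\lambda_p)\,\psi_p\psi_p^*\Big]_{AB},
\end{equation}
where $\psi_p$ are the normalized longitudinal plane waves and $\lambda_p$ the
eigenvalues of $M_0$.

Keeping only $\lambda_p\le\lambda_0$ makes an error $\gamma$ in operator norm,
and leaves $n_0\le C(L/G)^3\ln^3(2/\gamma)$ modes. If the desired $\gamma$
requires $\lambda_0\ge12$ we simply use all the modes of $\Gamma$, and the same
count holds. Collect the modes in a matrix $\Psi$ and the values
$\wp(\lambda_p)$ in a diagonal matrix $\mathsf p$. Eq.~(\ref{I}) becomes
\begin{equation}\label{lowrank}
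I_s\simeq-\tfrac12\ln\det(1-\mathsf p\,\mathsf T_A\,\mathsf p\,\mathsf T_B),
\qquad \mathsf T_A=\Psi^*\left[\chi_A-\chi_A\Cov(\chi_A)\chi_A\right]\Psi .
\end{equation}
By eq.~(\ref{normX}), the inverse of the matrix in the determinant is bounded by
a power of $1+\bar\chi$. Small errors $\gamma$ in $\Gamma_{AB}$ and $\Cov$
therefore change the result by at most $CN(1+\bar\chi)^C\gamma$. Each column of
$\mathsf T_A$ costs one solve and one fast Fourier transform. We obtain $I_s$
within $\nu$ in
\begin{equation}\label{costLR}
\tilde O\big(N(L/G)^3+(L/G)^9\big)
\end{equation}
operations. For a fixed geometry this is $\tilde O(N)$, within logarithms of the
cost of reading the permittivities.

\section{Analytic results}\label{analytics}

We now compare the lattice with the continuum. Fix a length $R$ with
$100s\le R\le G/10$. These numerical factors leave room to spare, so that the
arguments also apply to bodies enlarged by a small fraction of $R$.

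We begin with an inequality between any two systems of the form~(\ref{q}), the
second marked by a prime. Suppose that linear maps $J_A:\Pol_A\to\Pol_A'$ and
$J_B:\Pol_B\to\Pol_B'$ do not increase $q$. Put $Y=J_A^*X'J_B$, so that
$I(Y)\le I'$. This is the data processing inequality for Gaussian variables. Let
$\Delta=X-Y$ be the error in the coupling. Concavity of $\ln\det$ gives
\begin{equation}
I(Y)=-\tfrac12\ln\det(Q-\hat\Delta)\ge I+\tfrac12\tr Q^{-1}\hat\Delta
=I-\tfrac12\tr\big(\hat X\,Q^{-1/2}\hat\Delta Q^{-1/2}\big),
\end{equation}
where we used $\tr\hat\Delta=0$. Since $\|\hat X\|_2\le2\sqrt I$, we have
$I\le I'+\eta\sqrt I$, and hence
\begin{equation}\label{compare}
\sqrt I\le\sqrt{I'}+\eta,\qquad \eta=\|Q^{-1/2}\hat\Delta Q^{-1/2}\|_2 .
\end{equation}
The error is measured against the \emph{full} form $q$ on $\Pol_A\oplus\Pol_B$.
This is why our bounds will survive at high contrast, when $Q$ is nearly
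singular.

Next we construct maps in both directions between lattice and continuum. Let
$\beta_1$ be the uniform probability density on $[-s/2,s/2]$, and put
$\beta_2=\beta_1*\beta_1$ and $\beta_3=\beta_2*\beta_1$. To each node, link or
plaquette attach a weight centered on it. The weight is the product of $\beta_2$
in the directions spanned by that element and $\beta_3$ in the others.
Multiplying lattice values by $s^3$ times these weights and summing, component
by component, defines an interpolation $U$. Exchanging $\beta_2$ and $\beta_3$
defines a second interpolation $\tilde U$.

Each weight has unit integral and is supported within $3s$ of its center. Both
interpolations reproduce affine functions. From
$s\beta_3'(x)=\beta_2(x+s/2)-\beta_2(x-s/2)$ we find that $U$ commutes with the
gradient and with the curl from links to plaquettes. Likewise $\tilde U$
commutes with the divergence and with the curl from plaquettes to links. Take
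$(W,V)=(U,\tilde U)$ in case $(+)$ and $(W,V)=(\tilde U,U)$ in case $(-)$. Then
\begin{equation}\label{commute}
dW=Wd_s,\qquad d^*V=Vd_s^* .
\end{equation}
With $w_l$ and $v_l$ the link weights of $W$ and $V$, define the arithmetic and
harmonic averages
\begin{equation}\label{means}
\chi_l^+=\int w_l\,\chi,\qquad \chi_l^-=\Big(\int\frac{v_l}{\chi}\Big)^{-1}.
\end{equation}
The second is zero when the integral diverges.

Jensen's inequality for $V$, and the Cauchy--Schwarz inequality for $W^*$, give
\begin{equation}
\int\frac{|VP|^2}{\chi}\le s^3\sum_l\frac{P_l^2}{\chi_l^-},\qquad
s^3\sum_l\frac{(W^*P)_l^2}{\chi_l^+}\le\int\frac{|P|^2}{\chi}.
\end{equation}
Taking $\chi=1$ shows that both maps are contractions in $L^2$. They preserve
the mean of a field, and by eq.~(\ref{commute}) they preserve the condition
$d^*P=0$. Each therefore maps the null space of one projector $\Pi$ into that of
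the other. As $\|\Pi P\|$ is the distance from $P$ to this null space, it cannot
increase either. Thus $V$ does not increase $q$ on passing from the lattice
$\chi^-$ to the continuum, and $W^*$ does not increase $q$ on passing from the
continuum to the lattice $\chi^+$. No regularity of the bodies has been used.

It remains to bound $\eta$ in the two directions. By eqs.~(\ref{Pi}) and
(\ref{commute}) the errors in the coupling are $d_sk\,d_s^*$ and $d\,k\,d^*$,
with
\begin{equation}\label{k}
k=g_s-V^*gV\qquad\text{and}\qquad k=g-Wg_sW^*
\end{equation}
respectively. The terms $\Pi_0$ cancel. We show in the Appendix that for
$r\ge100s$ both kernels obey
\begin{equation}\label{kbound}
|d_x^{\,a}d_y^{\,b}k(x,y)|\le Cs^2r^{-3-a-b},\qquad a,b\in\{0,1\},
\end{equation}
with $d_s$ in place of $d$ for the first.

Choose a cutoff $\zeta_A$, equal to $1$ on $A_{R/2}$ and to $0$ outside
$A_{3R/4}$, with gradient $O(1/R)$. For $P=P_A+P_B$ put $S_AP=P_A$ if
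$\sup\chi_A\le1$, and $S_AP=\Pi P$ otherwise. Since $\Pi d=d$, any potential $f$
satisfies
\begin{equation}\label{local}
\langle P_A,df\rangle=\langle S_AP,d(\zeta_Af)\rangle,\qquad
\|S_AP\|^2\le\tau_A\,q(P).
\end{equation}
The same holds for $B$, and on the lattice. Hence $\Delta$, regarded as a form
on the full space, is $S_A^*KS_B$, where
$K=d_xd_y[\zeta_A(x)\zeta_B(y)k(x,y)]$. By eq.~(\ref{kbound}) and the product
rule, $|K|\le C(s/R)^2r^{-3}$. Therefore
$\eta\le2\sqrt{\tau_A\tau_B}\,\|K\|_2\le\eta_s$, with
\begin{equation}\label{eta}
\eta_s=C\Big(\frac sR\Big)^2\sqrt{\tau_A\tau_B\Ham_R},\qquad
\Ham_R=\int_{A_R}\!\int_{B_R}\frac{d^3x\,d^3y}{r^6}.
\end{equation}
The quantity $\Ham_R$ is the pairwise Hamaker integral of the enlarged bodies.
Applying eq.~(\ref{compare}) in both directions we arrive at
\begin{equation}\label{bracket}
\sqrt{I_s[\chi^-]}-\eta_s\ \le\ \sqrt{I[\chi]}\ \le\ \sqrt{I_s[\chi^+]}+\eta_s .
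\end{equation}
This holds for all shapes and all bounded profiles, with an absolute constant.

It follows that $I_s[\chi^+]\to I[\chi]$ as $s\to0$, for every bounded
measurable $\chi$. One inequality is in eq.~(\ref{bracket}). For the other, let
$\tilde\chi(x)$ be the largest $\chi_l^+$ among links centered within $3s$ of
$x$. The harmonic averages of $\tilde\chi$ are at least $\chi^+_l$, so
$\sqrt{I_s[\chi^+]}\le\sqrt{I[\tilde\chi]}+O(s^2)$. Now $\tilde\chi\to\chi$ at
every Lebesgue point. On the fixed spaces $L^2(A_R)$ and $L^2(B_R)$, the
operator $X$ is the Hilbert--Schmidt operator $\Pi_{AB}$ multiplied on each side
by a factor such as
$(1+\tilde\chi_A^{1/2}\Pi\tilde\chi_A^{1/2})^{-1/2}\tilde\chi_A^{1/2}$. These
factors and their adjoints converge strongly, so $X$ converges in
Hilbert--Schmidt norm. With eq.~(\ref{normX}) this gives
$I[\tilde\chi]\to I[\chi]$.

\section{Sharp interfaces}\label{sharp}

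We now take $\chi_A$ and $\chi_B$ constant. We assume that in each ball of
radius $R$ centered on its surface, a body is the region below a graph of slope
at most $\Lambda$, in suitable axes. This allows edges and corners, and includes
rectangular and sinusoidal grooves. From here on constants may depend on
$\Lambda$.

We allow any lattice rule which assigns the value $\chi_A$ to links deeper than
$3s$ inside $A$, zero to links farther than $3s$ from both bodies, and values in
$[0,\chi_A]$ to the remaining links near $A$, and similarly for $B$. The
staircase rule of \cite{PNM} and both averages~(\ref{means}) are of this type.
The proof of eq.~(\ref{main}) consists in showing that moving a surface by a few
lattice spacings has a small relative effect.

We need two geometric facts. First, each point of $A$ is within $3R/4$ of the
center of a ball of radius $cR$ contained in $A$. Choose a maximal disjoint
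family $K_i$ of balls of this radius in $A$. The concentric balls $K_i^*$ of
radius $4R$ cover $A_{2R}$ with bounded overlap. Such a family also exists after
a small deformation of $A$. Doing the same for $B$, and comparing $r$ on the
small and the large balls, we find $\Ham_{2R}\le C\Ham_0$.

This turns $\eta_s$ into a relative error. For $r>0$ the kernel of $\Pi$ is
$\mp\nabla\nabla g$, and $|\Pi|\ge cr^{-3}$. For $r\le cL$ this is because
$g-1/4\pi r$ has second derivatives $O(L^{-3})$. At larger distances it is
because the trace of the kernel has modulus $L^{-3}$. As $t_A\ge\tau_A/2$,
eq.~(\ref{lower}) gives
\begin{equation}\label{hamaker}
\tau_A\tau_B\Ham_{2R}\le CI,\qquad \eta_s\le C(s/R)^2\sqrt I .
\end{equation}

Second, for $h\le cR$ there are smooth maps $\Phi_\pm(x)=x\pm\mathbf v(x)$, with
$\mathbf v$ supported in $A_R$, such that
\begin{equation}\label{maps}
\Phi_+(A)\supset A_h,\quad \Phi_-(A)\subset A_{-h},\quad
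|\mathbf v|\le\delta R,\quad |\nabla\mathbf v|\le\delta,\quad \delta=Ch/R .
\end{equation}
To construct them, cover the surface by balls of radius $R/4$ with bounded
overlap. Let $\mathbf n_i$ be the upward axis of the graph in each ball, and
$\varphi_i$ a subordinate partition of unity near the surface, with gradients
$O(1/R)$. A short step of length $\ell$ along $\mathbf n_i$ raises the signed
distance to the surface by at least $\ell/\sqrt{1+\Lambda^2}$. Taking such steps
in succession shows that $\mathbf v=Ch\sum_i\varphi_i\mathbf n_i$ has the
required properties.

We also need the response of $I$ to a small change of $q$. Let $q$ and $q'$ be
forms on the same space with $|q'-q|\le\delta q$ and $\delta\le1/2$. Let
$\Delta$ now denote the difference of their $AB$ blocks, in $q$-orthonormal
bases of $\Pol_A$ and $\Pol_B$. Along $q_u=q+u(q'-q)$, in bases orthonormal at
the current value of $u$,
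\begin{equation}
2\,\frac{dI}{du}=\tr(1-Q^{-1})\dot Q
=\tr\hat X\dot Q-\tr\big(\hat X^2\,Q^{-1/2}\dot QQ^{-1/2}\big).
\end{equation}
The first trace involves only the off-diagonal blocks of $\dot Q$, and its
modulus is at most $4\sqrt{2I}\,\|\Delta\|_2$. That of the second is at most
$2\delta\|\hat X\|_2^2\le8\delta I$. Integrating the resulting inequality for
$\sqrt I$, we find
\begin{equation}\label{nearby}
|\sqrt{I'}-\sqrt I|\le C\big(\delta\sqrt I+\|\Delta\|_2\big).
\end{equation}

Let $\Phi$ be either of the maps~(\ref{maps}). It acts on fields by
$(\Phi^*E)(x)=\mathsf M(x)E(\Phi x)$. Here $\mathsf M$ is the transpose of the
Jacobian matrix in case $(+)$, and its adjugate in case $(-)$. These are the
transformations that preserve gradients and divergence-free fields respectively.
Thus $\Phi^*$ maps the range of $\Pi$ onto itself, changing norms by a factor
$1+O(\delta)$.

The transpose $J$ of $\Phi^*$ maps $\Pol_A$ onto $\Pol_{\Phi(A)}$ and is the
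identity on $\Pol_B$. It changes both terms of eq.~(\ref{q}) by a factor
$1+O(\delta)$. For the second term this follows on writing $\|\Pi JP\|$ as the
supremum of $\langle P,\Phi^*E\rangle/\|E\|$ over the range of $\Pi$. We may
therefore use eq.~(\ref{nearby}), with $q'(P)$ the energy of $JP$ in the
deformed system.

Let $P_j$ be an orthonormal basis of $\Pol_B$, and collect the fields
$E_j=\Pi P_j$ in a vector $\mathbf E(x)$ with $|\mathbf E|^2=\sum_j|E_j|^2$.
Then $\Delta(P_A,P_j)=\langle P_A,\Phi^*E_j-E_j\rangle$, and $\Phi^*E_j-E_j$
lies in the range of $\Pi$. The bound on $S_A$ in eq.~(\ref{local}) gives
\begin{equation}\label{DeltaE}
\|\Delta\|_2^2\le\tau_A\|\Phi^*\mathbf E-\mathbf E\|^2
\le C\delta^2\tau_A\sum_iR^3\sup_{K_i^*}
\big(|\mathbf E|^2+R^2|\nabla\mathbf E|^2\big).
\end{equation}

For $x\in A_{4R}$, each component of $\nabla E_j(x)$ has the form
$\langle P_j,df\rangle$. The potential $f$ is a second derivative of $g$, so
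$|f|\le Cr^{-3}$ and $|df|\le Cr^{-4}$. Using eq.~(\ref{local}) for body $B$,
\begin{equation}\label{grad}
R^2|\nabla\mathbf E(x)|^2\le C\tau_B\int_{B_R}\frac{d^3y}{r^6}.
\end{equation}
The right side varies by a bounded factor over each $K_i^*$. It also bounds the
squared oscillation of $\mathbf E$ there, so the supremum of $|\mathbf E|^2$ on
$K_i^*$ can be replaced by its mean on $K_i$. Finally
$t_A\int_A|\mathbf E|^2\le\|X\|_2^2$, by the inequality used for
eq.~(\ref{lower}). Altogether
\begin{equation}\label{Delta}
\|\Delta\|_2^2\le C\delta^2\big(\|X\|_2^2+\tau_A\tau_B\Ham_R\big).
\end{equation}
By eq.~(\ref{hamaker}) this is at most $C\delta^2I$. Eq.~(\ref{nearby}) now
shows that deforming $A$ changes $I$ by a relative amount $O(\delta)$. We then
deform $B$ in the same way.

Take $h=6s$, and let $I_\pm$ be the continuum values for the two enlarged and
the two reduced bodies. We have shown that $I_\pm=[1+O(s/R)]I$. The harmonic
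averages for the enlarged bodies are at least the given $\chi_l$, and the
arithmetic averages for the reduced bodies are at most $\chi_l$. Monotonicity
and eqs.~(\ref{bracket}) and (\ref{hamaker}) give
\begin{equation}\label{final}
\sqrt{I_-}-C(s/R)^2\sqrt I\le\sqrt{I_s}\le\sqrt{I_+}+C(s/R)^2\sqrt I .
\end{equation}
This proves eq.~(\ref{main}) for the thermal interaction, for all $s\le cR$.

The order cannot be improved. Take two slabs parallel to the lattice planes,
with $L/R$ fixed, and sample $\chi$ at link centers. Thicken one slab by a layer
of width $s/4$ containing no link center. The lattice problem is unchanged. In
the dilute limit $I\simeq\frac12\chi_A\chi_B\int_A\int_B|\Pi|^2$, which changes
by a relative amount at least $cs/R$. The lattice thus has an error of this
order for at least one of the two systems.

\section{Quantum fluctuations}\label{quantum}

Consider nonmagnetic bodies in vacuum, with permittivity $1+\chi(x,\kappa)$ at
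imaginary frequency $\kappa$. We assume that $\chi\ge0$ is bounded and
nonincreasing in $\kappa$, as for a passive dielectric. In natural units
\begin{equation}\label{matsubara}
\F=-T\sum_{n=-\infty}^{\infty}I(|\kappa_n|),\qquad \kappa_n=2\pi nT ,
\end{equation}
where $n=0$ is the electrostatic term treated above. At $T=0$ the sum becomes an
integral. For $\kappa>0$ the Yee lattice replaces $M[\e]$ in eq.~(\ref{four}) by
$\curl_s^*\curl_s+\kappa^2\e$ \cite{PM2}.

To cast this in our previous form, use pairs of fields $(E,H)$, placed on links
and plaquettes, and define
\begin{equation}
d(\phi,\mathbf a)=(\nabla\phi+\kappa\mathbf a,\ \curl\mathbf a),\qquad
g=(\kappa^2-\nabla^2)^{-1},\qquad \Pi=d\,g\,d^* .
\end{equation}
One checks that $\Pi d=d$, so $\Pi$ is the orthogonal projector on pairs with
$\curl E=\kappa H$. Its electric block is $\kappa^2(\curl\curl+\kappa^2)^{-1}$.
Eqs.~(\ref{q})--(\ref{I}) therefore give $I(\kappa)$ when polarizations are
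regarded as pairs $(P,0)$.

Eq.~(\ref{commute}) holds with $W=U$ and $V=\tilde U$. The Appendix proves
eq.~(\ref{kbound}) with an extra factor $(1+\kappa r)^{-1}$. The derivation of
the bracket~(\ref{bracket}) is then unchanged, with
\begin{equation}
\Ham_R(\kappa)=\int_{A_R}\!\int_{B_R}\frac{d^3x\,d^3y}{r^6(1+\kappa r)^2}.
\end{equation}
This is summable over frequencies. By the triangle inequality the
bracket holds for $\sqrt{|\F|}$ itself, with $\eta_s^2$ replaced by
$T\sum_n\eta_s^2(|\kappa_n|)=O(s^4)$. Convergence of $\F_s[\chi^+]$ for
arbitrary shapes follows as before, using dominated convergence in $\kappa$.

To obtain eq.~(\ref{main}) for the bodies of section~\ref{sharp}, we must
reestablish eqs.~(\ref{hamaker}) and (\ref{Delta}). We start with the first. By
the Appendix, the electric block of $\Pi$ is
$-\nabla\nabla g|_{\kappa=0}+L^{-3}\mathbf 1+O(\kappa^2/r)$. The first two terms
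have trace $2L^{-3}$, so the previous argument gives $|\Pi|\ge cr^{-3}$ whenever
$\kappa r\le c_0$, for an absolute $c_0>0$.

Put $\omega_n=\tau_A\tau_B(\kappa_n)$, a nonincreasing sequence. For given $r$,
let $m\ge0$ be the largest $n$ with $\kappa_nr\le c_0$. Then
$\kappa_1r>c_0/(m+1)$, and
\begin{equation}
\sum_{n>m}\frac{\omega_n}{(1+\kappa_nr)^2}\le C(m+1)\,\omega_m
\le C\sum_{n=0}^{m}\omega_n .
\end{equation}
Integrating against $r^{-6}$ and using eq.~(\ref{lower}), we find the summed
version of eq.~(\ref{hamaker}),
\begin{equation}\label{hamakerQ}
T\sum_n\omega_{|n|}\,\Ham_{2R}(|\kappa_n|)\le C|\F| .
\end{equation}

For the deformation, transform $E$ with the transposed Jacobian and $H$ with the
adjugate. This preserves $\curl E=\kappa H$, and $J$ keeps polarizations purely
electric, so eq.~(\ref{nearby}) still applies. Write
$\Pi(P_j,0)=(E_j,H_j)$. Eq.~(\ref{grad}) holds for both $\mathbf E$ and
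$\mathbf H$, with the extra weight $(1+\kappa r)^{-2}$. Let $\mathcal B$ denote
the parenthesis on the right of eq.~(\ref{Delta}). The electric field and all
gradients are bounded in terms of $\mathcal B$ exactly as before. If
$\chi_A\le1$ nothing else is needed, since $\|P_A\|^2\le\chi_Aq(P_A)$.

If $\chi_A>1$ the magnetic field contributes. We claim that
\begin{equation}\label{magnetic}
\|\Delta\|_2^2\le C\delta^2(\mathcal B+\mu\Sigma),\qquad
\mu=\min(1,\chi_A\kappa^2R^2),\qquad
\Sigma=\sum_iR^3\sup_{K_i^*}|\mathbf H|^2 .
\end{equation}
For $\mu=1$ this is eq.~(\ref{DeltaE}) applied to the pair
$(\mathbf E,\mathbf H)$. For $\mu<1$, write $\Phi=x+\mathbf v$ and use the
homotopy formula
\begin{equation}
\Phi^*E-E=\nabla f+E',\qquad
f(x)=\int_0^1\mathbf v\cdot E(x+u\mathbf v)\,du .
\end{equation}
The remainder $E'$ is an integral of $\curl E=\kappa H$ along the same segment,
bounded by $C\delta R\kappa\int_0^1|H(x+u\mathbf v)|\,du$. The pair
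$(\nabla f,0)$ lies in the range of $\Pi$, and contributes at most
$C\delta^2\mathcal B$. For $E'$ we use $\|P_A\|^2\le\chi_Aq(P_A)$, which gives
$C\delta^2\mu\Sigma$. This proves the claim.

The magnetic term is controlled by eddy currents in $A$. Take
$P=\curl\mathbf m$, where $\mathbf m$ is a constant vector times a standard bump
function in each ball $K_i$. The pair $(\curl\mathbf m,-\kappa\mathbf m)$ is
orthogonal to the range of $\Pi$. Hence
\begin{equation}
\langle P,E_j\rangle=\kappa\langle\mathbf m,H_j\rangle,\qquad
q(P)\le\Big(\frac{C}{\chi_AR^2}+\kappa^2\Big)\|\mathbf m\|^2
\le\frac{C\kappa^2}{\mu}\|\mathbf m\|^2 .
\end{equation}
Optimize the constant vectors for each $j$ and sum over $j$. This gives
$\|X\|_2^2\ge c\mu\sum_iR^3|\bar{\mathbf H}_i|^2$, where $\bar{\mathbf H}_i$ is
the mean of $\mathbf H$ weighted by the bump. The gradient bound then gives
$\mu\Sigma\le C\mathcal B$.

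Eq.~(\ref{Delta}) thus holds at every frequency. We insert it in
eq.~(\ref{nearby}), sum the squares over frequencies and use
eq.~(\ref{hamakerQ}). The deformation changes $\F$ by a relative amount
$O(\delta)$, and eq.~(\ref{final}) follows for the full sum. This proves
eq.~(\ref{main}) for the Yee lattice, with a constant independent of the
temperature and of both dielectric functions.

\section{Conclusions}

Lattice calculations of Casimir energies converge for arbitrary bounded
dielectric profiles, when the links carry the averages $\chi^+$. For Lipschitz
bodies any local rule has relative error $O(s/R)$. The mesh must resolve the gap
and the features of the surfaces. It need not resolve the skin depth or the
thermal wavelength, and need not be refined as the bodies grow. Since the
constants do not depend on $\bar\chi$, the bounds pass to the limit of infinite
contrast. Combining eqs.~(\ref{main}) and (\ref{costLR}), the continuum thermal
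interaction of a fixed geometry is obtained to relative accuracy $\delta$ in
$\tilde O(\delta^{-3})$ operations. At the same spacing nested dissection needs
of order $\delta^{-6}$.

Several questions remain. We have not evaluated the constants, which would be
needed to turn eq.~(\ref{bracket}) into a numerical certificate. We have not
treated bodies on opposite sides of the background permittivity, nor bounded the
error in the force. The operation counts concern the thermal term only, and we
have not implemented the algorithms.

\appendix
\section{Green functions on the lattice}

We treat all $\kappa\ge0$ together. The functions $g$ and $g_s$ are Fourier
series with symbols $(p^2+\kappa^2)^{-1}$ and $(\hat p^2+\kappa^2)^{-1}$, where
$\hat p^2=\sum_i(2/s)^2\sin^2(p_is/2)$. If $\kappa L<1$ we omit $p=0$ from both.
This term is a common constant, reproduced by $V$ and $W$. It cancels from $k$
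and does not contribute to gradients.

Suppose that a symbol $\sigma$ is supported in $|p|\le2\lambda$, with
$\lambda L\ge1$, and that its derivatives of each order $j$ are
$O(\alpha\lambda^{-j})$. Integration by parts and Poisson summation give, for
every $n$,
\begin{equation}\label{shell}
\Big|L^{-3}\sum_p\sigma(p)e^{ip\cdot x}\Big|
\le C_n\,\alpha\lambda^3(1+\lambda r)^{-n}.
\end{equation}
Put $\lambda_1=\max(\kappa,1/L)$. Split momentum space smoothly into the ball
$|p|\le2\lambda_1$ and dyadic shells $\lambda/2\le|p|\le2\lambda$, with
$\lambda=2\lambda_1,4\lambda_1,\dots$. When $\kappa L<1$ the ball contains only
$p=0$ and is discarded. On each piece the symbol of $g$ has
$\alpha=\lambda^{-2}$. Summing eq.~(\ref{shell}), we find for derivatives of any
order $m$
\begin{equation}\label{gbound}
|\partial^mg|\le C_{m,n}\,r^{-1-m}(1+\kappa r)^{-n}.
\end{equation}

For $p\ne0$ the electric block of $\Pi$ differs from $\Gamma$ by the symbol
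$\kappa^2(\mathbf 1-pp/p^2)/(p^2+\kappa^2)$. On all shells with
$\lambda\ge1/L$ this has $\alpha=\kappa^2/\lambda^2$, and the sum is
$O(\kappa^2/r)$. The mode $p=0$ adds $L^{-3}\mathbf 1$. This is the expansion
used in section~\ref{quantum}.

We now show that lattice differences $D^m$ of order $m\le2$ satisfy, for
$r\ge50s$,
\begin{equation}\label{gdiff}
|D^m(g_s-g)|\le Cs^2r^{-3-m}(1+\kappa r)^{-3}.
\end{equation}
First let $\kappa s\le1$. On pieces with $\lambda\le1/s$ we have
$p^2-\hat p^2=O(s^2\lambda^4)$, so the difference of the two symbols has
$\alpha=s^2$. Summing eq.~(\ref{shell}) gives eq.~(\ref{gdiff}) for this part.
The remaining continuum shells sum to $O(s^{-1}(s/r)^8)$. So does the remaining
lattice symbol, which is $s^2$ times a smooth periodic function of $sp$. Each
difference costs at most a factor $C/s$, and $s/r\le2/(1+\kappa r)$. These
remainders therefore also obey eq.~(\ref{gdiff}).

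For $\kappa s>1$ we bound the two functions separately. Eq.~(\ref{gbound})
suffices for $g$, because $1/\kappa r<s/r$. Expanding $g_s$ in random walks,
which need at least $r/s$ steps, gives
\begin{equation}
0\le g_s\le s^{-3}\kappa^{-2}(1+\kappa^2s^2/6)^{-r/s}
\le Cs^{-1}(s/r)^5(\kappa r)^{-3}.
\end{equation}
This again implies eq.~(\ref{gdiff}).

Finally we treat the kernels~(\ref{k}), which act on each component separately.
The kernel $V^*gV$ is the convolution of $g$ with an even probability density
supported within $6s$. By Taylor's theorem its differences of order $m$ agree
with those of $g$ up to $Cs^2\sup|\partial^{m+2}g|$.

For the second kernel write $k=(g-WgW^*)+W(g-g_s)W^*$, where $g$ is sampled on
the lattice between the two factors $W$. By eq.~(\ref{commute}), the derivatives
in $d_x$ and $d_y$ pass through $W$ and become centered differences. The second
term is then an average of the expressions in eq.~(\ref{gdiff}). In the first
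term, both the interpolation and the centered differences are accurate to second
order, and the error is again $Cs^2\sup|\partial^{m+2}g|$.

The suprema are over neighborhoods of size $O(s)$, and are bounded by
eq.~(\ref{gbound}). For $\kappa>0$ each $d$ may supply a factor
$\kappa\le(1+\kappa r)/r$ in place of a derivative. There are at most two such
factors, so
\begin{equation}
|d_x^{\,a}d_y^{\,b}k|\le Cs^2r^{-3-a-b}(1+\kappa r)^{-1},
\end{equation}
which contains eq.~(\ref{kbound}).

\end{document}
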